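\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\unsat}{unsat}

\title{Treewidth Hardness from the Independence Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bonnet proved that \textsc{Treewidth} is NP-hard to approximate within a factor of $1.00005$. He also showed that the Exponential-Time Hypothesis implies time lower bounds of $2^{\Omega(N)}$ for solving it on $N$-vertex graphs, and of $2^{\Omega(N/\log^c N)}$ for approximating it within some constant factor. His reduction encodes a formula by clause gadgets and variable gadgets, the latter sized according to numbers of occurrences.

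We obtain all three results from one identity. Any $n$-vertex graph $H$ gives rise to a graph on three copies of $V(H)$ whose treewidth is exactly $2n-\alpha(H)$, where $\alpha$ is the independence number. The proof of the identity takes about a page, starting from the definition of treewidth. It also raises the factor $1.00005$ to any constant below $41/40$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many graph algorithms begin by finding a tree-decomposition of small width, so it matters how fast and how accurately treewidth can be computed. The problem was proved NP-complete by Arnborg, Corneil, and Proskurowski~\cite{ACP87}, and a simpler proof is due to Bodlaender et al.~\cite{cubic}. Neither argument excludes an approximation scheme. Bonnet~\cite{Bonnet} did so through a linear reduction from \textsc{3-SAT}, which also yields lower bounds under the Exponential-Time Hypothesis\footnote{That is, for some $\varepsilon>0$, $n$-variable \textsc{3-SAT} has no $O(2^{\varepsilon n})$-time algorithm.} (ETH).

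We give a shorter proof of the three theorems of~\cite{Bonnet}. The first appears there with the factor $1.00005$.

\begin{theorem}\label{thm:apx}
For every $\delta$ with $1\leqslant\delta<41/40=1.025$, it is NP-hard to $\delta$-approximate \textsc{Treewidth}.
\end{theorem}

\begin{theorem}\label{thm:exact}
The ETH implies that, for some $\varepsilon>0$, no algorithm computes the treewidth of $N$-vertex graphs in time $O(2^{\varepsilon N})$.
\end{theorem}

\begin{theorem}\label{thm:both}
The ETH implies that, for some $\delta>1$ and $c>0$, no algorithm $\delta$-approximates the treewidth of $N$-vertex graphs in time $2^{O(N/\log^c N)}$.
\end{theorem}

They follow from the next statement, combined with standard results on \textsc{3-SAT}.

\begin{theorem}\label{thm:identity}
From any graph $H$ on $n\geqslant 1$ vertices, one can build in polynomial time a graph $G(H)$ on $3n$ vertices such that
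\[\tw(G(H))=2n-\alpha(H).\]
\end{theorem}

Two recent developments bear on these results. First, Bonnet~\cite{BonnetConst} has shown that \textsc{Treewidth} is NP-hard to approximate within every constant factor. This is stronger than Theorem~\ref{thm:apx}, but the proof is much heavier: it starts from OpenAI's hardness theorem for \textsc{Uniform Sparsest Cut}, and continues with Cartesian powers and expanders. Because of its polynomial blow-up, it does not give Theorems~\ref{thm:exact} and~\ref{thm:both}.

Second, refutations of the ETH were announced by OpenAI and by Anthropic in October 2026; see~\cite{SH}. We make no use of them. Our proofs of Theorems~\ref{thm:exact} and~\ref{thm:both} convert algorithms for \textsc{Treewidth} into algorithms for \textsc{3-SAT}. The end of Section~\ref{sec:inst} records these conversions in a form that does not mention the ETH.

\medskip

\textbf{Techniques.}
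We keep three ideas of~\cite{Bonnet}: the graph is partitioned into three cliques, its tree-decomposition consists of three paths leaving a central bag, and the edges between different cliques form a bramble. In~\cite{Bonnet}, each clause is represented by seven vertices, and each variable by two modules of size $\gamma$, where $\gamma$ grows with the number of occurrences. A replacement lemma then brings vertex covers to a normal form, and the treewidth is located within an interval of length $\gamma$. Each application has to overcome this error. This is done with formulas of few occurrences per variable, supplemented by disjoint copies of the formula or by modules of unequal sizes.

Our three cliques are instead copies of the vertex set of an arbitrary graph $H$. The edges of $H$ run between the first two copies, and the third copy is matched to each of the others. The matchings let us move from the central bag to any of the cliques while discarding a vertex each time we take one in. For the lower bound, we add to the bramble a copy of every maximum independent set, and a direct count meets the upper bound exactly. There are thus no modules, no replacement lemma, no bound on occurrences, and no error term. The same construction serves for the three theorems.

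The pieces of the construction are familiar from \textsc{Vertex Cover}. The edges between the first two copies form the bipartite double cover used by Nemhauser and Trotter~\cite{NT75}, and turning a vertex into a three-vertex path reverses the folding of degree-2 vertices~\cite{CKJ01}. Identities of a similar kind are known for other parameters, by different constructions. Bonnet, Neuen, and Soko{\l}owski~\cite{BNS25} relate treedepth to the vertex cover number of a tripartite graph, which they then build with the gadgets of~\cite{Bonnet}. Echavarria et al.~\cite{scramble} realize $2n-\alpha(H)$ as the scramble number and the gonality of an iterated cone over~$H$.

\medskip

\textbf{Further work.}
The treewidth of $G(H)$ always lies between $n$ and $2n-1$, so Theorem~\ref{thm:identity} alone cannot create a gap of~$2$. It would be interesting to find an elementary amplification that recovers the arbitrary constant factors of~\cite{BonnetConst}. One may also ask for an equally short identity for pathwidth.

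\section{Definitions and Notation}

\subsection{Graphs and Formulas}

Graphs are finite and simple. An \emph{independent set} of $H$ is a set of pairwise non-adjacent vertices, and $\alpha(H)$ is the largest size of such a set. Two vertex sets \emph{touch} if they intersect or an edge joins them. A \emph{bramble} is a family of pairwise touching non-empty vertex sets, each inducing a connected subgraph.

A \emph{3-CNF formula} has three literals in each clause. Repetitions are allowed, so shorter clauses can be padded. We write $\unsat(\varphi)$ for the least number of clauses of $\varphi$ falsified by a truth assignment.

\subsection{Tree-Decompositions and Treewidth}

A \emph{tree-decomposition} of a graph $G$ is a tree $T$ in which every node carries a subset of $V(G)$, its \emph{bag}, subject to two conditions. For each vertex of $G$, the nodes whose bags contain it form a non-empty subtree of $T$, called its \emph{trace}. For each edge of $G$, some bag contains both endpoints. The \emph{treewidth} $\tw(G)$ is the least $k$ for which $G$ has a tree-decomposition with all bags of size at most $k+1$. To \emph{$\delta$-approximate} it is to output a number between $\tw(G)$ and $\delta\cdot\tw(G)$.

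\section{Treewidth Hardness}

Fix a graph $H$ with vertex set $V$ of size $n\geqslant 1$. Sections~\ref{sec:constr} to~\ref{sec:lower} prove Theorem~\ref{thm:identity}, and Section~\ref{sec:inst} deduces the other theorems.

\subsection{Construction of \texorpdfstring{\boldmath$G(H)$}{G(H)}}\label{sec:constr}

The graph $G:=G(H)$ consists of three disjoint cliques
\[A=\{a_v : v\in V\},\qquad B=\{b_v : v\in V\},\qquad C=\{c_v : v\in V\},\]
together with the following \emph{cross edges} (see Figure~\ref{fig:G}):
\begin{itemize}
\item $a_vc_v$ and $b_vc_v$, for every vertex $v$ of $H$;
\item $a_ub_v$ and $a_vb_u$, for every edge $uv$ of $H$.
\end{itemize}
For $U\subseteq V$, we write $A_U:=\{a_v : v\in U\}$, and likewise $B_U$ and $C_U$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[vertex/.style={draw,circle,inner sep=0pt,minimum size=6.5mm}]
  \foreach \y/\name in {2.6/A,1.3/C,0/B}{
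    \draw[rounded corners,gray] (1.2,\y-0.45) rectangle (7.8,\y+0.45);
    \node at (0.7,\y) {$\name$};
  }
  \foreach \i in {1,3}{
    \node[vertex] (a\i) at (1.8*\i,2.6) {$a_{\i}$};
    \node[vertex,fill=black!20] (c\i) at (1.8*\i,1.3) {$c_{\i}$};
    \node[vertex] (b\i) at (1.8*\i,0) {$b_{\i}$};
  }
  \foreach \i in {2,4}{
    \node[vertex,fill=black!20] (a\i) at (1.8*\i,2.6) {$a_{\i}$};
    \node[vertex] (c\i) at (1.8*\i,1.3) {$c_{\i}$};
    \node[vertex,fill=black!20] (b\i) at (1.8*\i,0) {$b_{\i}$};
  }
  \foreach \i in {1,...,4}{\draw[thick] (a\i) -- (c\i) -- (b\i);}
  \foreach \i/\j in {1/2,2/3,3/4}{
    \draw[thick,blue] (a\i) -- (b\j);
    \draw[thick,blue] (a\j) -- (b\i);
  }
\end{tikzpicture}
\caption{The cross edges of $G(H)$ when $H$ is the path $1,2,3,4$. Each box is a clique. The shaded vertices form the root bag of Section~\ref{sec:upper} for $I=\{1,3\}$.}
\label{fig:G}
\end{figure}

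\subsection{Tree-Decompositions and Brambles}

We need one general fact, the easy half of the duality theorem of Seymour and Thomas~\cite{ST93}. We include its usual proof.

\begin{lemma}\label{lem:bramble}
For every bramble and every tree-decomposition of a graph, some bag meets all the members of the bramble.
\end{lemma}

\begin{proof}
Root the tree $T$ of the decomposition. As each member $Z$ is connected, the nodes whose bags meet $Z$ form a subtree $T_Z$. As the members touch, these subtrees pairwise intersect. Choose $Z$ so that the top node $t$ of $T_Z$ is as deep as possible. For any member $Z'$, take a node $s$ common to $T_Z$ and $T_{Z'}$. The path from $s$ up to the top node of $T_{Z'}$ passes through $t$, so $t$ is in $T_{Z'}$. Thus the bag of $t$ meets every member.
\end{proof}

\subsection{\texorpdfstring{If \boldmath$H$ has an independent set of size $k$, $\tw(G)\leqslant 2n-k$}{The upper bound}}\label{sec:upper}

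Let $I$ be such a set, and let $S:=V\setminus I$. We create a root with bag
\[X:=A_S\cup B_S\cup C_I,\qquad\text{so that } |X|=2n-k.\]
We grow three paths from the root. Each operation below appends a node to the path, whose bag is the previous bag modified as stated.
\begin{enumerate}
\item For each $v\in I$ in turn, add $a_v$, then remove $c_v$. The last bag is $A\cup B_S$.
\item For each $v\in I$ in turn, add $b_v$, then remove $c_v$. The last bag is $A_S\cup B$.
\item For each $v\in S$ in turn, add $c_v$, then remove $a_v$ and $b_v$. The last bag is $C$.
\end{enumerate}

\textbf{Traces are subtrees.}
A vertex of $X$ is never added, so its trace is the root together with an initial segment of each path. Any other vertex is added exactly once and never removed, so its trace is a final segment of one path.

\medskip

\textbf{Every edge lies in a bag.}
Each of $A,B,C$ is contained in one of the last bags. For an edge $a_ub_v$, we have $uv\in E(H)$, hence $v\in S$ or $u\in S$. This edge therefore lies in $A\cup B_S$ or in $A_S\cup B$. An edge $a_vc_v$ or $b_vc_v$ has exactly one endpoint outside $X$, and the other endpoint is still present when that one is added.

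\medskip

\textbf{Bags are small.}
Each addition of a vertex is followed by a removal, so no bag has more than $|X|+1$ vertices. Hence $\tw(G)\leqslant 2n-k$.

\subsection{\texorpdfstring{If \boldmath$\alpha(H)=k$, $\tw(G)\geqslant 2n-k$}{The lower bound}}\label{sec:lower}

Let $\mathcal B$ consist of the cross edges, viewed as two-vertex sets, and of the sets $A_I$, where $I$ ranges over the maximum independent sets of $H$.

\begin{lemma}\label{lem:isbramble}
The family $\mathcal B$ is a bramble of $G$.
\end{lemma}

\begin{proof}
Every member is a non-empty clique, hence connected. Two members touch whenever they meet the same clique among $A,B,C$. Since a cross edge meets two of these three cliques, the only pairs left to check are a set $A_I$ and an edge $b_vc_v$. If $v\in I$, the edge $a_vc_v$ joins them. Otherwise, the maximality of $I$ gives $v$ a neighbor $u\in I$, and the edge $a_ub_v$ joins them.
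\end{proof}

Take any tree-decomposition of $G$. By Lemmas~\ref{lem:bramble} and~\ref{lem:isbramble}, some bag $Y$ meets every member of $\mathcal B$. Set
\[J:=\{v\in V : a_v\notin Y\text{ and }b_v\notin Y\}.\]
The set $J$ is independent in $H$, for an edge $uv$ inside $J$ would give a cross edge $a_ub_v$ missed by $Y$. It is not a maximum independent set, because $Y$ misses $A_J$. So $|J|\leqslant k-1$.

For every $v\in V$, the bag $Y$ meets both $a_vc_v$ and $b_vc_v$. It thus contains at least one of $a_v,b_v,c_v$. If it contains only one, then that vertex is $c_v$, and $v\in J$. Summing over $v$,
\[|Y|\geqslant 2n-|J|\geqslant 2n-k+1.\]
Hence $\tw(G)\geqslant 2n-k$. Together with Section~\ref{sec:upper}, this proves Theorem~\ref{thm:identity}.\qed

\subsection{Instantiating the Reduction}\label{sec:inst}

Let $\varphi$ be a 3-CNF formula with $m\geqslant 1$ clauses. The textbook reduction to \textsc{Independent Set}, going back to Karp~\cite{Karp72}, builds a graph $H_\varphi$ on the $3m$ literal occurrences of $\varphi$. Two occurrences are adjacent if they lie in the same clause or are negations of each other. Given an assignment, picking one true literal in each satisfied clause yields an independent set. Conversely, the literals of an independent set lie in distinct clauses and can be made true simultaneously. So $\alpha(H_\varphi)=m-\unsat(\varphi)$. By Theorem~\ref{thm:identity}, the graph $G_\varphi:=G(H_\varphi)$ satisfies
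\begin{equation}\label{eq:sat}
|V(G_\varphi)|=9m\qquad\text{and}\qquad\tw(G_\varphi)=5m+\unsat(\varphi).
\end{equation}

For $\rho>0$, let \textsc{$\rho$-Gap-3-SAT} be the problem of distinguishing $\unsat(\varphi)=0$ from $\unsat(\varphi)\geqslant\rho m$. A $\delta$-approximation of $\tw(G_\varphi)$ is at most $5\delta m$ in the first case, and at least $(5+\rho)m$ in the second. It therefore solves \textsc{$\rho$-Gap-3-SAT} whenever $\delta<1+\rho/5$.

\medskip

\textbf{Proof of Theorem~\ref{thm:apx}.}
H{\aa}stad~\cite{Hastad01} proved that \textsc{$\rho$-Gap-3-SAT} is NP-hard for every $0<\rho<1/8$. As $\delta<41/40$, one such $\rho$ satisfies $\delta<1+\rho/5$.\qed

\medskip

\textbf{Proof of Theorem~\ref{thm:exact}.}
By the Sparsification Lemma of Impagliazzo, Paturi, and Zane~\cite{IPZ01}, the ETH implies that, for some $\lambda>0$, $m$-clause \textsc{3-SAT} has no $O(2^{\lambda m})$-time algorithm. By~\eqref{eq:sat}, we may take $\varepsilon:=\lambda/9$.\qed

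\medskip

\textbf{Proof of Theorem~\ref{thm:both}.}
Dinur's quasi-linear PCP theorem~\cite{Dinur07}, which builds on work of Ben-Sasson and Sudan~\cite{BS08}, provides constants $\rho,d>0$ and a polynomial-time reduction from $m$-clause \textsc{3-SAT} to \textsc{$\rho$-Gap-3-SAT} with $O(m\log^d m)$ clauses. Set $\delta:=1+\rho/6$ and $c:=d+1$. Then $m$-clause \textsc{3-SAT} reduces to $\delta$-approximating the treewidth of one graph on $N=O(m\log^d m)$ vertices. Doing the latter in time $2^{O(N/\log^c N)}$ would solve \textsc{3-SAT} in time $2^{O(m/\log m)}$. As in the previous proof, the ETH excludes this.\qed

\medskip

The last two proofs establish the following unconditional statements, for any non-decreasing function $f$. An $f(N)$-time exact algorithm for \textsc{Treewidth} solves $m$-clause \textsc{3-SAT} in time $f(9m)+m^{O(1)}$. An $f(N)$-time $\delta$-approximation algorithm, with $\delta$ as in the last proof, solves it in time $f(O(m\log^d m))+m^{O(1)}$. For instance, the Satisfiability Hypothesis of Stearns and Hunt is equivalent to \textsc{3-SAT} having no $2^{O(m^{1-\varepsilon})}$-time algorithm for any $\varepsilon>0$, and is consistent with the announced refutations of the ETH~\cite{SH}. Under it, treewidth cannot be $\delta$-approximated in time $2^{O(N^{1-\varepsilon})}$ for any $\varepsilon>0$.

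\end{document}
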